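\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bR{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The conormal problem in a time-varying domain]{The conormal problem for parabolic operators in a time-varying domain: the critical exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regularly a Lipschitz boundary must move for the De Giorgi--Nash--Moser theory to hold under the conormal boundary condition. If the motion is H\"older continuous with exponent $3/4$, then for all uniformly parabolic operators in divergence form with measurable coefficients the problem is uniquely solvable, and the H\"older and Harnack estimates hold up to the boundary. For every smaller exponent and in every dimension $n\ge2$, a bounded classical solution can become discontinuous in finite time.
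\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic operator
\begin{equation*}\tag{D}
Lu=u_t-\dv(ADu)+b\cdot Du
\end{equation*}
with measurable coefficients in a time-varying domain
\[
Q=\{(x,t)\in\bR^{n+1}: x_n>\phi(x',t)\},\qquad x=(x',x_n),\quad n\ge2 .
\]
The operators $D$ and $\dv$ act in the space variables. Writing $\mathbf n$ for the normal to the cross section of $Q$ at time $t$, we consider the conormal (or Neumann) problem
\begin{equation*}\label{CP}\tag{CP}
\left\{
\begin{aligned}
Lu&=f_0-\dv f&&\text{in }Q,\\
(ADu-f)\cdot\mathbf n&=0&&\text{on }\partial Q.
\end{aligned}\right.
\end{equation*}
Let $\phi$ be Lipschitz in $x'$ and H\"older continuous in $t$ with exponent $\theta$. Parabolic scaling points to $\theta=1/2$ as the threshold for a regularity theory, since for $\theta>1/2$ the boundary is almost at rest on small scales. We show that the threshold is in fact $\theta=3/4$.

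For the Dirichlet problem, scale-invariant conditions do suffice; see Yong \cite{Y} and Brown, Hu, and Lieberman \cite{BHL}. Cho, Dong, and Kim \cite{CDK} obtained unique solvability and global H\"older continuity under an exterior measure condition, which holds for $\theta=1/2$. They also allowed a drift of size $o(d^{-1})$, where $d$ is the distance to the boundary. Recent results under capacity conditions are in \cite{HHK,JKL}. Our purpose is to find the sharp counterparts, for \eqref{CP}, of the conditions in \cite{CDK} on the motion of the boundary and on the drift.

In cylinders the conormal problem with measurable coefficients is classical \cite{LSU}, and the recent $L_p$ theory of Dindo\v s, Li, and Pipher \cite{DLP} is also set in cylinders. For the heat equation, Hofmann and Lewis \cite{HL96,HL05} solved the Neumann problem above graphs whose half-order time derivative is small in BMO. Burdzy, Chen, and Sylvester \cite{BCS} treated $C^3$ moving domains, and much rougher ones when $n=1$. Oblique derivative problems in nonsmooth moving domains were studied by Lundstr\"om and \"Onskog \cite{LO}. We know of no earlier result identifying the time regularity needed for measurable coefficients.

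Concerning singular drifts, Zhang \cite{Z} proved the Harnack inequality for H\"older continuous $A$ and $b$ in the Kato class, which admits the growth $|x_n|^{-\kappa}$ for all $\kappa<1$. For measurable $A=A(x)$, Kinzebulatov and Sem\"enov \cite{KiS} treated the Nash class. It is contained in $L_{2,\mathrm{loc}}$, and so does not contain the borderline drift $|x_n|^{-1/2}$ that arises below.

We use the following notation. For $X_0=(x_0,t_0)$, let $C_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0)$ and $C_r=C_r(0)$. The H\"older seminorm on $E$ in the parabolic distance is $[u]_{\alpha;E}$, and $d=x_n-\phi(x',t)$. The matrix $A$ need not be symmetric, and satisfies
\begin{equation*}\label{UE}\tag{UE}
A\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A\xi|\le\nu^{-1}|\xi|\qquad(\xi\in\bR^n).
\end{equation*}
The condition on the domain is
\begin{equation}\label{H}
|\phi(x',t)-\phi(z',s)|\le K\big(|x'-z'|+|t-s|^\theta\big)\qquad\text{whenever }|t-s|\le1 .
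\end{equation}
It becomes stronger as $\theta$ increases. Since $\phi_t$ need not exist, we use as test functions those $\psi$ for which $\int_Q\psi u_t$ can be expressed through $u$ and $Du$.

\begin{defn}\label{weak}
Let $U\subset\bR^{n+1}$ be open. A \emph{test triple} $(\psi,G,g)$ consists of functions on $Q$ vanishing outside a compact subset of $U$, such that $\psi$ is bounded, $D\psi,G,g\in L_q(Q)$ for all $q<2$, and
\begin{equation}\label{triple}
\int_Q\psi w_t=\int_Q(G\cdot Dw+gw)\qquad\text{for all }w\in C^\infty(\bR^{n+1}).
\end{equation}
For $p>2$, a \emph{$p$-solution} of \eqref{CP} in $U$ is a function with $u,Du\in L_p(Q\cap U)$ such that, for every test triple,
\[
\int_Q\big(G\cdot Du+gu+ADu\cdot D\psi+\psi\,b\cdot Du\big)=\int_Q(f_0\psi+f\cdot D\psi).
\]
\end{defn}

If $\phi$ is smooth, every $\psi\in C_0^\infty(U)$ is admissible, with $G=-\phi_t\psi e_n$ and $g=-\psi_t-\phi_tD_n\psi$. Thus for smooth data and smooth $u$ the definition gives the classical problem.

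Our first theorem is the positive result.

\begin{thm}\label{main1}
Assume \eqref{UE}, \eqref{H} with $\theta=3/4$, and $|b|\le K(1+d^{-1/2})$. There is $p_0=p_0(n,\nu,K)>2$ such that the following hold for $2<p\le p_0$.

(i) Let $0<T<\infty$, and let $f_0,f\in L_p(Q\cap\{t<T\})$ vanish for $t<0$. Then \eqref{CP} has a unique $p$-solution in $\{t<T\}$ vanishing for $t<0$, and
\[
\|u\|_{L_p}+\|Du\|_{L_p}\le N(n,\nu,K,p,T)\big(\|f_0\|_{L_p}+\|f\|_{L_p}\big).
\]

(ii) There are positive constants $\alpha,r_0,R,N$, depending only on $n,\nu,K,p$, with the following property. If $X_0\in\bar Q$, $r\le r_0$, and $u$ is a $p$-solution in $C_{Rr}(X_0)$ with $f_0=0$ and $f=0$, then
\[
\sup_{Q\cap C_r(X_0)}|u|+r^\alpha[u]_{\alpha;Q\cap C_r(X_0)}\le Nr^{-n-2}\|u\|_{L_1(Q\cap C_{Rr}(X_0))}.
\]
If moreover $u\ge0$, then
\[
\sup_{Q\cap C_r(x_0,t_0-2r^2)}u\le N\inf_{Q\cap C_r(X_0)}u .
\]
\end{thm}

The second theorem shows that $3/4$ cannot be lowered, even for an almost flat boundary. For $1/2<\theta<1$, write $\|\phi\|_\theta$ for the norm in the parabolic H\"older space $C^{2\theta,\theta}$:
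\[
\|\phi\|_\theta=\sup|\phi|+\sup|D\phi|+[D\phi]_{2\theta-1}+\sup\frac{|\phi(x',t)-\phi(x',s)|}{|t-s|^\theta}.
\]

\begin{thm}\label{main2}
Let $n\ge2$ and $1/2<\theta<3/4$. There is $\nu=\nu(\theta)>0$ such that for every $\varepsilon>0$ one can find $\phi$ with $\|\phi\|_\theta\le\varepsilon$ and $\phi(0,0)=0$, a symmetric matrix $A$ satisfying \eqref{UE}, and a bounded function $u$ on $\bar Q\cap C_1$ with the following properties.

(i) The function $\phi$ is smooth for $-1<t<0$, both $A$ and $u$ are smooth on $\bar Q\cap C_1$, and
\[
u_t=\dv(ADu)\ \text{ in }Q\cap C_1,\qquad ADu\cdot\mathbf n=0\ \text{ on }\partial Q\cap C_1 .
\]

(ii) The function $u$ has no limit at the origin.
\end{thm}

This solution is classical up to the singular time, so the failure does not depend on a choice of weak formulation. It rules out any a priori modulus of continuity, and hence also a scale-invariant Harnack inequality up to the boundary. In particular, both fail in $\mathrm{Lip}(1,1/2)$ domains. The example has variable coefficients, and we make no claim about the threshold for the heat operator.

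The growth $d^{-1/2}$ in Theorem \ref{main1} is sharp as well, even when the boundary is at rest.

\begin{cor}\label{drift}
Let $n\ge2$, $\kappa>1/2$, and $\phi=0$. There are coefficients $A,b$, smooth on $\bar Q\cap C_1$ and satisfying \eqref{UE} and $|b|\le d^{-\kappa}$, for which the homogeneous problem \eqref{CP} has a bounded classical solution in $C_1$ with no limit at the origin.
\end{cor}

The exponent can be guessed from the energy identity. It contains the boundary term $\iint\phi_tu^2\,dx'dt$, and the trace of an energy solution has a quarter of a time derivative. To prove Theorem \ref{main1}, we flatten $Q$ by a map whose Jacobian has a controlled gradient. This leaves a drift of size $x_n^{-1/2}$, which the higher integrability of $Du$ allows us to treat as a perturbation.

For Theorem \ref{main2}, we observe that an oscillating boundary can absorb a net flux wherever $u$ has a nonzero tangential slope. We then construct coefficients that multiply this slope by about $\ell^{-1/2}$ on many boundary boxes of relative size $\ell$. When $\theta<3/4$, iteration allows a fixed flux to be absorbed by an oscillation with arbitrarily small $\|\phi\|_\theta$. The conormal condition can therefore imitate an oblique one, and for an oblique condition we write down a discontinuous solution explicitly.

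Section \ref{aux} contains the change of variables. Section \ref{growthsec} treats the flattened equation, and Section \ref{cells} contains the iteration just described. The proofs are completed in Section \ref{proofs}.

\section{Auxiliary results}\label{aux}

The first lemma combines a pullback of Dahlberg--Kenig--Stein type (cf.\ \cite{HL96}) with Moser's deformation of volume forms \cite{Mo}. In this section we write $y=x_n$ for the last coordinate in the half space.

\begin{lem}\label{flat}
Assume \eqref{H} with $1/2<\theta<1$. There is a homeomorphism $(x,t)\mapsto(\Phi(x,t),t)$ of $\{y\ge0\}$ onto $\bar Q$, locally bi-Lipschitz in the interior, such that $\Phi(x',0,t)=(x',\phi(x',t))$, each $\Phi(\cdot,t)$ is $N$-bi-Lipschitz, and
\begin{equation}\label{Phi}
\tfrac12y\le d(\Phi,t)\le\tfrac32y,\qquad \tfrac12\le\bar J\le\tfrac32,\qquad |\Phi_t|+|D\bar J|\le N(1+y^{2\theta-2}).
\end{equation}
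Here $\bar J=\det D\Phi$ and $N=N(n,K,\theta)$. If $\phi$ is smooth for $-2<t<0$, then $\Phi$ is smooth for $y\ge0$, $-1<t<0$.
\end{lem}

\begin{proof}
Take nonnegative $\eta\in C_0^\infty((0,1))$ and $\eta_1\in C_0^\infty(\bR^{n-1})$ with integral one. For $0<\delta\le1$, put $h=h(y)=\delta\tanh(y/\delta)$, so that $0<h'\le1$ and $|h''|\le2/h$. Set
\[
\phi_r(x',t)=\int\phi(x',t-r^2s)\eta(s)\,ds,\qquad Y=y+\phi_{h(y)}(x',t),\qquad J=Y_y .
\]
For $r\le1$ and $j+k\ge1$ we have $|\partial_r^k\partial_t^j\phi_r|\le Nr^{2\theta-k-2j}$. Also $|D_{x'}\partial_r\phi_r|\le N/r$. Consequently,
\begin{equation}\label{J}
|J-1|+h|J_y|+h^2|J_t|+h|Y_t|\le Nh^{2\theta-1},\qquad |D_{x'}J|\le N/h .
\end{equation}
Fix $\delta$ so small that $|J-1|\le1/2$. The map $(x',y)\mapsto(x',Y)$ is then bi-Lipschitz onto the cross section of $Q$, but the bound for $D_{x'}J$ is too weak. To improve it, let
\begin{align*}
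\bar J&=\int J(x'-h\xi,y,t)\eta_1(\xi)\,d\xi,\\
Z&=h\int_0^1\!\!\int\xi\,(J-1)(x'-sh\xi,y,t)\eta_1(\xi)\,d\xi\,ds .
\end{align*}
Then $\dv_{x'}Z=J-\bar J$. Differentiating the kernel in the convolution of $J-1$ and using \eqref{J}, we get $|D\bar J|\le Nh^{2\theta-2}$.

Put $J^s=(1-s)\bar J+sJ$ and $V^s=-Z/J^s$ for $0\le s\le1$. By \eqref{J},
\[
|V^s|\le Nh^{2\theta},\quad|DV^s|\le N,\quad|V^s_t|\le Nh^{2\theta-2},\quad \partial_sJ^s+\dv_{x'}(J^sV^s)=0 .
\]
Let $\Xi(x',y,t)$ be the flow of $V^s$ in $\bR^{n-1}$ from $s=0$ to $s=1$, with $y,t$ as parameters. By Gronwall's inequality, $(x',y)\mapsto(\Xi,y)$ is $N$-bi-Lipschitz and $|\Xi_t|\le Nh^{2\theta-2}$. Moreover $\Xi=x'$ on $\{y=0\}$. Liouville's formula gives $J(\Xi,y,t)\det D_{x'}\Xi=\bar J$. Therefore $\Phi=(\Xi,Y(\Xi,y,t))$ has all the stated properties.
\end{proof}

Comparing $x$ with $x+|t-s|^{1/2}e_n$ and using \eqref{Phi}, we obtain
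\begin{equation}\label{half}
|\Phi(x,t)-\Phi(x,s)|\le N|t-s|^{1/2}\qquad(|t-s|\le1).
\end{equation}
Thus the change of variables is locally bi-Lipschitz in the parabolic distance.

\begin{lem}\label{equiv}
Under the assumptions of Theorem \ref{main1}, let $M=(D\Phi)^{-1}$, $v=u\circ\Phi$, and
\begin{gather*}
\tilde A=MAM^T,\qquad\tilde b=M(b-\Phi_t)-\tilde A^TD\log\bar J,\\
\tilde f=Mf,\qquad\tilde f_0=f_0-\tilde f\cdot D\log\bar J,
\end{gather*}
where $A,b,f,f_0$ are composed with $\Phi$. Extend $v$ evenly across $\{y=0\}$, and reflect the coefficients and data accordingly. Suppose that $u,Du,f_0,f\in L_p(Q\cap U)$. Then $u$ is a $p$-solution in $U$ if and only if
\[
v_t-\dv(\tilde ADv)+\tilde b\cdot Dv=\tilde f_0-\dv\tilde f
\]
in the sense of distributions on the corresponding symmetric open set.
\end{lem}

\begin{proof}
We first show that
\[
\tilde\psi=\bar J\psi,\qquad\tilde G=\bar JM(G+\psi\Phi_t),\qquad\tilde g=\bar Jg,
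\]
with $\psi,G,g$ composed with $\Phi$, is a bijection between the test triples of $Q$ and those of the half space. The integrability conditions are preserved, since $y^{-1/2}\in L_{q,\mathrm{loc}}$ for $q<2$. By the chain rule, \eqref{triple} for $w$ is the same identity as its half-space version for $\tilde w=w\circ\Phi$. It remains to check that each version extends to the functions required by the other.

If $w$ is smooth, then locally $D\tilde w\in L_\infty$ and $\tilde w_t\in L_1$ up to the boundary. So we can translate $\tilde w$ in $y$, mollify, and pass to the limit.

If $\tilde w$ is smooth, let $w^0(x,t)=\tilde w(x',0,t)$, which is smooth on $\bR^{n+1}$. Locally $|w-w^0|\le Ny$, where $y$ is now regarded as a function on $Q$. Multiply $w-w^0$ by a cutoff in $y$ that vanishes for $y<\epsilon$ and equals one for $y>2\epsilon$. The product is locally Lipschitz and vanishes near $\partial Q$, so it may be used in \eqref{triple}. Its gradient is bounded and its time derivative is bounded by $N(1+y^{-1/2})$, uniformly in $\epsilon$. Dominated convergence gives \eqref{triple} for $w$.

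Since $\bar JD(\psi\circ\Phi)=D\tilde\psi-\tilde\psi D\log\bar J$, the identity in Definition \ref{weak} now turns into the same identity in the half space, with the new coefficients and data. There it suffices to use the triples $(\tilde\psi,0,-\tilde\psi_t)$ with smooth $\tilde\psi$. Indeed, after reflection \eqref{triple} reads $\tilde\psi_t=\dv\tilde G-\tilde g$, which is preserved by mollification, and we can pass to the limit because $p>2$. The smooth triples give the usual weak form of the reflected equation.
\end{proof}

Put $m=1+|y|^{-1/2}$. If $p>2$, $\rho\le1$, and $I$ is an interval of length at most $4\rho$, then $\|m\|_{L_{p'}(I)}\le N\rho^{1/p'-1/2}$, where $p'=p/(p-1)$. H\"older's inequality therefore gives
\begin{equation}\label{prim}
\Big\|\int_{\inf I}^ymg\Big\|_{L_p(I)}\le N(p)\rho^{1/2}\|g\|_{L_p(I)} .
\end{equation}

Finally, we recall two estimates of Meyers type for $L_0=\partial_t-\dv(AD\,\cdot)$; see \cite{Me,GS} and \cite[Appendix B]{ABM}. They hold for $2\le p\le p_0(n,\nu)$, where $p_0>2$. On $\bR^n\times(-\infty,T)$, for $\lambda\ge1$ and $f_0,f\in L_p$, the equation $L_0w+\lambda w=f_0-\dv f$ has a unique solution with $w,Dw\in L_p$, and
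\begin{equation}\label{M1}
\lambda^{1/2}\|w\|_{L_p}+\|Dw\|_{L_p}\le N\big(\|f\|_{L_p}+\lambda^{-1/2}\|f_0\|_{L_p}\big).
\end{equation}
This is Meyers' perturbation of the estimate for $\partial_t-\Lambda\Delta+\lambda$, with $\Lambda=\Lambda(\nu)$ large. Next, let $\|\cdot\|_{p,\rho}$ denote the $L_p$ norm on $C_\rho(X)$ with respect to normalized Lebesgue measure. An energy solution of $L_0w=f_0-\dv f$ in $C_{2\rho}(X)$ satisfies
\begin{equation}\label{M2}
\|Dw\|_{p,\rho}\le N\big(\rho^{-1}\|w\|_{2,2\rho}+\|f\|_{p,2\rho}+\rho\|f_0\|_{2,2\rho}\big).
\end{equation}
The case $f_0\ne0$ reduces to $f_0=0$ by subtracting the heat potential of $f_0$.

\section{Growth lemma and pointwise estimates}\label{growthsec}

In this section $L$ is defined on all of $\bR^{n+1}$ and satisfies \eqref{UE} and $|b|\le Km$, where $m=1+|x_n|^{-1/2}$. We fix $p\in(2,p_0]$. Constants depend on $n,\nu,K,p$.

\begin{pro}\label{solve}
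If $g,f\in L_p(\bR^n\times(-\infty,T))$ vanish for $t<0$, then $Lv=mg-\dv f$ has a unique solution with $v,Dv\in L_p$ that vanishes for $t<0$. It satisfies $\|v\|_{L_p}+\|Dv\|_{L_p}\le N(T)(\|g\|_{L_p}+\|f\|_{L_p})$.
\end{pro}

\begin{proof}
Take $\zeta\in C_0^\infty((-2,2))$ equal to one on $[-1,1]$. For $\rho\le1$, set
\[
g_1=\zeta(x_n/\rho)\int_{-\infty}^{x_n}1_{\{|y|<\rho\}}\,mg\,dy .
\]
By \eqref{prim}, $mg=D_ng_1+g_0$, where $\|g_1\|_{L_p}\le N\rho^{1/2}\|g\|_{L_p}$ and $\|g_0\|_{L_p}\le N(\rho)\|g\|_{L_p}$. We decompose $b\cdot Dv$ in the same way. By \eqref{M1}, the operator $v\mapsto(L_0+\lambda)^{-1}(b\cdot Dv)$ has norm at most $N\rho^{1/2}+N(\rho)\lambda^{-1/2}$ on the space $\{v,Dv\in L_p\}$. Choose $\rho$ and then $\lambda$ to make this at most $1/2$. Then $L+\lambda$ is invertible for every $T$. Uniqueness for $T=0$ shows that solutions vanish for $t<0$ when the data do. Multiplication by $e^{\lambda t}$ finishes the proof.
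\end{proof}

We next assume temporarily that $b$ is bounded. Then weak solutions are continuous and obey the maximum principle. The constants will not depend on $\sup|b|$.

\begin{lem}[Growth lemma]\label{growth}
There are $R_0\ge2$ and $c,r_1\in(0,1)$ with the following property. Let $b$ be bounded, $r\le r_1$, and $r^2\le t-s\le4r^2$. Suppose that $u\ge0$ and $Lu=0$ on $\bar B_{R_0r}(x_0)\times[s,t]$, the equation holding in a neighborhood of this set. If $u(\cdot,s)\ge1$ on at least half of $B_r(x_0)$, then $u(\cdot,t)\ge c$ on $B_{2r}(x_0)$.
\end{lem}

\begin{proof}
Let $s=0$ and $E=B_r(x_0)\cap\{u(\cdot,0)\ge1\}$. Let $U$ and $V$ solve the Cauchy problems for $L$ and $L_0$, respectively, with initial value $1_E$. Both take values in $[0,1]$.

Let $S$ be the supremum of $\rho\|DU\|_{p,\rho}$ over all cylinders $C_\rho(z,\tau)$ with $\rho\le\rho_0$ and $16\rho^2\le\tau$. Since $b$ is bounded, \eqref{M2} and Caccioppoli's inequality show that $S<\infty$. On $C_{2\rho}(z,\tau)$, write $b\cdot DU$ as the $x_n$-derivative of its primitive. Then \eqref{prim} and \eqref{M2} give
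\[
\rho\|DU\|_{p,\rho}\le N+N\rho^{3/2}\|DU\|_{p,2\rho}.
\]
The cylinder $C_{2\rho}(z,\tau)$ is covered by $N(n)$ admissible cylinders of radius $\rho/2$. Hence $S\le N+N\rho_0^{1/2}S$, and $S\le N$ once $\rho_0$ is fixed small. By H\"older's inequality, on each admissible cylinder,
\begin{equation}\label{bDU}
\int_{C_\rho(z,\tau)}|b|\,|DU|\le N\rho^{n+1/2}.
\end{equation}

For $\tau\le\rho_0^2$, split $(0,\tau)$ into intervals whose lengths have the form $\rho^2=2^{-j}\tau$, with at most $N$ intervals for each $j$, each at distance at least $16\rho^2$ from $\{0,\tau\}$. Cover the corresponding slabs by lattices of cylinders of radius $\rho$. By \eqref{bDU} and Aronson's Gaussian bounds for the fundamental solution of $L_0$ \cite{Ar}, each slab contributes at most $N\rho^{1/2}$ to Duhamel's formula for $U-V$. Summing, we get
\[
|U-V|(\cdot,\tau)\le N\tau^{1/4}.
\]

The Gaussian bounds also give $V\ge4c$ on $B_{2r}(x_0)\times[r^2,4r^2]$ for some $c(n,\nu)>0$, and $V\le c$ on $\partial B_{R_0r}(x_0)\times(0,4r^2]$ if $R_0$ is large. For $r_1$ small, $|U-V|\le c$ up to time $4r^2$. The maximum principle then gives $u\ge U-2c$ in $B_{R_0r}(x_0)\times(0,t]$, and the assertion follows.
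\end{proof}

The passage from a growth lemma to the Harnack inequality follows Krylov and Safonov \cite{KS}.

\begin{pro}\label{harnack}
There is $\alpha>0$, and for each $\kappa\ge1$ there are $R,r_0,N$, such that the following holds. If $r\le r_0$, $v,Dv\in L_p(C_{Rr}(X_0))$, and $Lv=0$ there, then
\[
\sup_{C_{\kappa r}(X_0)}|v|+r^\alpha[v]_{\alpha;C_{\kappa r}(X_0)}\le Nr^{-n-2}\|v\|_{L_1(C_{Rr}(X_0))}.
\]
If $v\ge0$, then
\[
\sup_{B_{\kappa r}(x_0)\times(t_0-3r^2,t_0-2r^2)}v\le N\inf_{B_{\kappa r}(x_0)\times(t_0-r^2,t_0)}v .
\]
\end{pro}

\begin{proof}
First let $b$ be bounded. We take $R$ large enough to contain all the cylinders below. Lemma \ref{growth}, applied to a multiple of $v-\inf v$ or of $\sup v-v$, gives $\osc_{C_\rho}v\le(1-c/2)\osc_{C_{R_0\rho}}v$ for concentric cylinders. Hence
\begin{equation}\label{osc}
\osc_{C_{\epsilon\rho}(X)}v\le N\epsilon^\alpha\osc_{C_\rho(X)}v\qquad(0<\epsilon\le1).
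\end{equation}

Fix $\gamma>0$ and a point $X_*$ with $v(X_*)\ne0$. Choose $\sigma\in[0,1)$ maximizing $(1-\sigma)^\gamma\max_{\bar C_{\sigma r}(X_*)}|v|$, and let the inner maximum $\mu$ be attained at $X_1=(x_1,t_1)$. Then $(1-\sigma)^\gamma\mu\ge|v(X_*)|$, and $|v|\le2^\gamma\mu$ on $C_{(1-\sigma)r/2}(X_1)$. By \eqref{osc}, with $\rho=\epsilon(1-\sigma)r/2$ and $\epsilon=\epsilon(\gamma)$ small,
\begin{equation}\label{big}
|v|\ge\mu/2\ge N^{-1}(r/\rho)^\gamma|v(X_*)|\qquad\text{on }\bar C_\rho(X_1)\subset\bar C_r(X_*).
\end{equation}
For $\gamma=n+2$ this is the supremum bound. Together with \eqref{osc}, it gives the H\"older estimate.

Now let $v\ge0$, let $X_*$ belong to the earlier cylinder in the statement, and take $\gamma=\log_2(1/c)$. Starting from \eqref{big}, apply Lemma \ref{growth} repeatedly, doubling the radius each time. After at most $\log_2(r/\rho)$ steps, of total duration at most $r^2/12$, we obtain $v\ge N^{-1}v(X_*)$ on $B_{r/2}(x_1)$. Given $t\in(t_0-r^2,t_0)$, the remaining time $\tau$ lies between $r^2/2$ and $4r^2$. Divide it into $k\ge16$ equal steps. In each step, Lemma \ref{growth} enlarges the radius by $\sqrt{\tau/k}$ at the cost of a factor $c$. For $k=k(\kappa)$ large, the final ball contains $B_{\kappa r}(x_0)$. This proves the Harnack inequality.

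For general $b$, let $L_j$ have the drift $b_j=b1_{\{|x_n|>1/j\}}$, and write $C=C_{Rr}(X_0)$. By Proposition \ref{solve} and dominated convergence, there are solutions of $L_jw_j=1_C(b-b_j)\cdot Dv$ with $w_j\to0$ in $L_p(C)$. Then $L_j(v+w_j)=0$ in $C$. By the first estimate, $v+w_j\to v$ uniformly on the concentric cylinder of half the radius. Both estimates pass to the limit, with $R$ doubled. For the Harnack inequality, we first add constants tending to zero to make $v+w_j$ nonnegative.
\end{proof}

\section{Absorption of flux by an oscillating boundary}\label{cells}

Here $n=2$, and points are written $(x,y,t)$, with $z=(x,y)$. Put $D^\perp=(\partial_y,-\partial_x)$ and
\[
\Pi_r=\{|x|<r,\ |y|<r,\ |t|<r^2\},\qquad\Pi=\Pi_1 .
\]
A \emph{box of size $r$} is a translate $P$ of $\Pi_r$ centered on $\{y=0\}$. Its \emph{base} is $P\cap\{y=0\}$. We write $P^+=P\cap\{y>0\}$, and $kP$ for the concentric box of size $kr$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and set $\chi_*(y)=1-\chi(4y)$. The constants $c,N$ are absolute unless we indicate otherwise.

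As in constructions by convex integration (see, e.g., \cite{AFS}), we build a solution and its flux first, and recover the coefficients afterwards. A \emph{state} is a smooth pair $(u,F)$ with $u_t=\dv F$. It is \emph{$\nu$-elliptic} if $F=ADu$ for a smooth symmetric $A$ satisfying \eqref{UE}, and \emph{elliptic} if this holds for some $\nu$. By a partition of unity, $\nu$-ellipticity is a local property. Where $F\cdot Du>0$, one can take the positive definite matrix
\begin{equation}\label{A}
A=I-\frac{Du\otimes Du}{|Du|^2}+\frac{F\otimes F}{F\cdot Du}.
\end{equation}
Its ellipticity constant depends only on a lower bound for $F\cdot Du/(|F|^2+|Du|^2)$. In particular, the constant is absolute where $Du$ and $F$ are both within $1/4$ of $e_1$.

To \emph{normalize} a state in a box of size $\ell$ and center $(x_0,0,t_0)$, with slope $p\ne0$, is to replace it by
\[
\Big(\frac{u-\text{const}}{p\ell},\ \frac Fp\Big)(x_0+\ell x,\ell y,t_0+\ell^2t).
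\]
This is again a state, with the same ellipticity constant.

We will use the following standard fact, which is proved on a cube by integrating in one variable at a time, and in general by a partition of unity.

\begin{lem}\label{div}
Let $E$ be a compact subset of a connected open set $U\subset\bR^k$. Every smooth function $e$ supported in $E$ with $\int e=0$ is the divergence of a field in $C_0^\infty(U)$ whose $C^1$ norm is at most $N(U,E)\|e\|_{C^1}$.
\end{lem}

A state that is almost affine can be made exactly affine.

\begin{lem}\label{affine}
Let $(u,F)$ be a state on the closure of $\Pi_2^+$, with $F_2=0$ on $\{y=0\}$ and
\begin{equation}\label{close}
|u-x|+|Du-e_1|+|F-e_1|\le\delta .
\end{equation}
It can be changed on a compact subset of $\Pi_2$ into a state that equals $(x,e_1)$ in $\Pi^+$, has $F_2=0$ on $\{y=0\}$, and satisfies \eqref{close} with $N\delta$ in place of $\delta$.
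\end{lem}

\begin{proof}
Let $V=\int_0^y(u-x)\,dy$ and $W=\int_0^y(F_1-1)\,dy$, so that $F_2=V_t-W_x$. Take $\zeta\in C_0^\infty(\Pi_2)$ equal to one on $\Pi$, and subtract the state
\[
\big((\zeta V)_y,\ ((\zeta W)_y,\ (\zeta V)_t-(\zeta W)_x)\big).
\]
Its last component equals $\zeta F_2+\zeta_tV-\zeta_xW$, and $|V|+|DV|+|W|+|W_y|\le N\delta$. The assertions follow.
\end{proof}

The next lemma is the source of the exponent $3/4$. Its ellipticity constant is allowed to depend on $\ell$.

\begin{lem}[Amplification of the slope]\label{amp}
For arbitrarily small $\ell>0$ there are an elliptic state $(u,F)$ on $\{y\ge0\}$ and boxes $P_i$ of size $\ell$, with the $2P_i$ disjoint and contained in $\Pi_{1/2}$, such that:

(a) $F_2=0$ on $\{y=0\}$, and $(u,F)=(x,e_1)$ outside a compact subset of $\Pi$;

(b) in $P_i^+$ we have $u=p_ix+\mathrm{const}$ and $F=p_ie_1$, where $p_i>0$ and
\[
\Gamma:=\ell^3\sum_ip_i\ge c\,\ell^{-1/2};
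\]

(c) the set $\Pi^+\cap\{Du\ne0\}$ is connected, and $Du\ne0$ on each $2P_i\cap\{y\ge0\}$.
\end{lem}

\begin{proof}
Let $k$ be large. We work in a larger box and rescale at the end.

\emph{Step 1: Stirring.} Move the rectangle $E=[-2,2]\times[k^{-3},2]$ as follows. Translate it by $(0,10)$, apply the shears $y\mapsto y+s\sin kx$ for $0\le s\le1$, and rotate it clockwise through a right angle about $(0,10)$. We perform these area-preserving motions smoothly during a compact part of the time interval $(-1,0)$. The rectangle stays in a compact subset of $O=(-5,5)\times(0,15)$, and the point $(x,y)$ ends at $(y+\sin kx,10-x)$.

By cutting off the stream functions, we extend the motion to area-preserving diffeomorphisms $\Psi_t$ of the plane, equal to the identity outside a compact subset of $O$. Write $\Psi_t=(u,u')$. The velocity of $\Psi_t^{-1}$ is $D^\perp h$ with $h(\cdot,t)\in C_0^\infty(O)$, so
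\[
u_t=-D^\perp h\cdot Du=\dv F,\qquad F:=D^\perp u'+hD^\perp u .
\]
Moreover $F\cdot Du=\det D\Psi_t=1$. Define $A$ by \eqref{A}. It equals $I$ outside a compact subset of $O$. Reflect $u$ evenly in $y$, and $A$ accordingly. We obtain a smooth solution for $t\le0$, with $u=x$ for $t\le-1$, $|u-x|\le10$, and
\[
u(\cdot,0)=|y|+\sin kx\qquad\text{for }|x|\le2,\ k^{-3}\le|y|\le2 .
\]

\emph{Step 2: Slow diffusion.} Take a smooth function $a(z,t)$, even in $y$, with $k^{-2}\le a\le1$ and $|Da|\le N$. We require $a=k^{-2}$ on $[-2,2]^2\times[0,1]$, and $a=1$ if $z\notin[-3,3]^2$ or $t\ge2$. Continue $u$ to $t>0$ by solving $u_t=\dv(aDu)$. The function $v=u-x$ satisfies $v_t-\dv(aDv)=a_x$. The maximum principle and the $L_1$ contraction give
\begin{equation}\label{L1}
\sup_t\big(\|v(\cdot,t)\|_{L_1}+\|v(\cdot,t)\|_{L_\infty}\big)\le N .
\end{equation}

The solution of $u^*_t=k^{-2}\Delta u^*$ in the plane with initial value $|y|+\sin kx$ is $e^{-t}\sin kx+\beta(y,t)$, where $|\beta_y|\le1$ and $|\beta_t|\le N/k$ for $t\ge1/2$. In the variables $(kz,t)$, the difference $u-u^*$ is caloric and bounded by $N$ on $(-2k,2k)^2\times(0,1]$. Its initial value vanishes outside a strip of width $2k^{-2}$. Thus, in these variables, it is $O(k^{-2})$ together with its first derivatives on $[-k,k]^2\times[1/2,1]$. For large $k$, it follows that
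\begin{equation}\label{model}
|u_x-ke^{-t}\cos kx|+|u_y|+|u_t|<3\qquad\text{on }[-1,1]^2\times[1/2,1].
\end{equation}

To remove the jump of the coefficients at $t=0$, use instead the matrix
\[
A=(1-\chi(t/\tau))A(\cdot,0)+\chi(t/\tau)aI\qquad(t>0).
\]
Up to time $2\tau$, both the old and the new solution differ from $u(\cdot,0)$ by at most $N(k)\tau$ in $L_1\cap L_\infty$. Afterwards they solve the same equation. So \eqref{L1} and \eqref{model} persist for small $\tau$. We now have an elliptic state $(u,F)=(u,ADu)$ on $\bR^3$, with $F_2=0$ on $\{y=0\}$ by symmetry, and with $A=I$ outside $\Pi_{15}$.

Differentiating the equation shows that $w=|Du|^2$ satisfies $w_t\le\dv(ADw)+N'w$ for some finite $N'$. By the maximum principle,
\begin{equation}\label{comp}
\text{the set }\{Du\ne0\}\subset\bR^3\text{ has no bounded component.}
\end{equation}

\emph{Step 3: Moving the flux to the boundary.} Take $\zeta\in C_0^\infty((-1,1)\times(1/2,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]\times[0.6,0.9]$. Set
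\[
q(\xi,t)=e^{-t}\cos\xi\sum_{|j|\le k/10}\zeta(\xi-2\pi j,t).
\]
For a small constant $c_0$, choose a smooth function $\Theta$ on $[0,\infty)$, supported in $[0,1)$, with
\[
\Theta=k^2y\ \text{ on }[0,c_0k^{-2}],\qquad0\le\Theta\le2c_0,\qquad\Theta'\ge-4c_0 .
\]
Let $W=k^{-1}q(kx,t)\Theta(y)$. On its support, $F=k^{-2}Du$, and \eqref{model} gives $k/6\le u_x\le k$ and $|u_y|\le3$. Hence
\[
(F+D^\perp W)\cdot Du=k^{-2}|Du|^2+k^{-1}q\Theta'u_x-q_\xi\Theta u_y\ge\tfrac1{36}-Nc_0>0
\]
for an absolute $c_0$. Replace $F$ by $F+D^\perp W$. The state remains elliptic, and $F_2$ still vanishes on $\{y=0\}$.

In the slabs $|kx-2\pi j|\le1/2$, $0\le y\le c_0k^{-2}$, $0.6\le t\le0.9$, we now have
\[
|Du-pe_1|+|F-pe_1|+|u_t|\le N,\qquad p:=ke^{-t}\cos kx\ge k/4 .
\]
Let $\ell_0=c_0k^{-2}/2$. The bases of the slabs have total area at least $c$. So there are at least $c\ell_0^{-3}$ boxes $P_i$ of size $\ell_0$ for which the sets $(2P_i)^+$ are disjoint and lie in the slabs. On $2P_i$, the function $p$ differs from its central value $p_i$ by at most $N$. The state normalized in $P_i$ with slope $p_i$ thus satisfies \eqref{close} with $\delta=N/k$. Apply Lemma \ref{affine} in each box. For large $k$, this preserves ellipticity and does not change the set $\{Du\ne0\}$. All the changes in this step are reflected to $y<0$.

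\emph{Step 4: Localization.} Normalize the state in $\Pi_R$ with slope one. By \eqref{L1}, the new $v=u-x$ is caloric outside $\Pi_{15/R}$, and its spatial $L_1$ norms there are at most $NR^{-3}$. For $R\ge120$, therefore, $v$ and its derivatives up to order two are $O(R^{-3})$ outside $\Pi_{1/4}$.

Take $\zeta_0\in C_0^\infty(\Pi_{3/4})$, even in $y$ and equal to one on $\Pi_{1/2}$. The error produced by cutting off is
\[
e=(\zeta_0v)_t-\dv\big(\zeta_0(F-e_1)\big)=v\,\partial_t\zeta_0-D\zeta_0\cdot Dv .
\]
It has integral zero and $C^1$ norm $O(R^{-3})$. Lemma \ref{div} in the connected shell $\Pi\setminus\bar\Pi_{1/4}$ gives $e=\psi_t-\dv H$ with $\|(\psi,H)\|_{C^1}\le NR^{-3}$. By symmetrization we may take $\psi,H_1$ even and $H_2$ odd in $y$. Consider the state
\[
\big(x+\zeta_0v-\psi,\ e_1+\zeta_0(F-e_1)-H\big).
\]
For an absolute $R$, its gradient and flux are within $1/4$ of $e_1$ outside $\Pi_{1/4}$. It is therefore elliptic and satisfies (a).

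The boxes now have size $\ell=c_0k^{-2}/(2R)$, and their slopes are unchanged. Thus $\Gamma\ge cR^{-3}k\ge c\ell^{-1/2}$, which is (b). By \eqref{comp}, every point of $\Pi$ with $Du\ne0$ is joined to the shell by a path on which $Du\ne0$. Folding such paths by $y\mapsto|y|$ and lifting them slightly gives (c).
\end{proof}

Fix $\omega=\omega(x,t)\in C_0^\infty((-1,1)^2)$ with $\int\omega=1$.

\begin{defn}
A \emph{cell of strength $s$} consists of a function $\phi\in C_0^\infty((-1,1)^2)$ with $|\phi|<1/4$, and an elliptic state $(u,F)$ on $\{y\ge\phi(x,t)\}$, such that
\[
F_2=\phi_xF_1\quad\text{on }\{y=\phi\},
\]
and $(u,F)=(x,e_1+s\omega e_2)$ outside a compact subset of $\Pi$.
\end{defn}

Thus a cell satisfies the conormal condition, although from the outside it looks like a flat boundary with $F_2=s\omega$. By the maximum principle for the conormal problem, every cell has $|u|\le1$ in $\Pi$.

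\begin{pro}\label{cell}
Let $1/2<\theta<3/4$. There are $s_0,\nu_0>0$, depending only on $\theta$, such that for each $|s|\le s_0$ there are $\nu_0$-elliptic cells of strength $s$ with arbitrarily small $\|\phi\|_\theta$.
\end{pro}

\begin{proof}
We start with one family of cells. Take $\eta\in C_0^\infty((-1,1)^2)$ with $\eta_t=-1$ on the support of $\omega$. For a small absolute $\epsilon$ and $|s|\le\epsilon^2$, set
\begin{equation}\label{base}
\begin{gathered}
\phi=s\omega/\epsilon,\qquad u=x+\epsilon\eta\,(y\chi_*)',\\
F=\big(1-\phi\chi_*',\ \epsilon\eta_ty\chi_*+s\omega+\phi_x\chi_*\big).
\end{gathered}
\end{equation}
Then $u_t=\dv F$, and $Du,F$ are within $1/4$ of $e_1$. On $\{y=\phi\}$ we have $F_1=1$ and $F_2=\epsilon\eta_t\phi+s\omega+\phi_x=\phi_x$. So this is a cell of strength $s$.

Since $\theta<3/4$, we can fix $\ell$ and a state $(u,F)$ from Lemma \ref{amp} such that
\begin{equation}\label{gain}
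\Gamma\ell^{2\theta-1}\ge c\,\ell^{2\theta-3/2}\ge2 .
\end{equation}
Let $\omega_i$ be $\omega$ translated and parabolically dilated to the base of $P_i$, so that $\int\omega_i=\ell^3$. Let $\chi_0(y)$ increase from $0$ to $1$ on a compact subinterval of $(1/2,1)$ lying above the support of $u-x$. Let $\chi_1(y)$ decrease from $1$ to $0$ on a compact subinterval of $(\ell,2\ell)$. Put
\[
H^1=\Big(\chi_0\omega+\Gamma^{-1}\chi_1\sum_ip_i\omega_i\Big)e_2 .
\]
By the definition of $\Gamma$, the function $\dv H^1$ has integral zero. It is compactly supported in
\[
U=\big(\Pi^+\cap\{Du\ne0\}\big)\setminus\bigcup_i\bar P_i .
\]
This set is connected by (c), since a path can go around $\bar P_i$ within $(2P_i)^+$. Lemma \ref{div} gives $\psi,H^2\in C_0^\infty(U)$ with $\psi_t=\dv H$, where $H=H^1+H^2$.

On the support of $(\psi,H)$, the product $F\cdot Du$ has a positive lower bound. By \eqref{A}, there are therefore $s_0\in(0,\epsilon^2]$ and $\nu_0>0$ such that the state
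\begin{equation}\label{pert}
(u+s\psi,\ F+sH)
\end{equation}
is $\nu_0$-elliptic for all $|s|\le s_0$. We take $\nu_0$ small enough to serve for \eqref{base} too.

Normalized in $P_i$ with slope $p_i$, the state \eqref{pert} is exactly $(x,e_1+s\Gamma^{-1}\omega e_2)$. Its normal flux vanishes on the rest of $\{y=0\}$, and it equals $(x,e_1+s\omega e_2)$ outside a compact subset of $\Pi$. Given a $\nu_0$-elliptic cell of strength $s/\Gamma$, we may thus insert a rescaled copy of it in every $P_i$. The two states agree near $\partial P_i$, so the result is a cell of strength $s$. Because ellipticity is local and invariant under normalization, this cell is again $\nu_0$-elliptic, with the same $\nu_0$.

Start from \eqref{base} with strength $s\Gamma^{-j}$, and repeat this operation $j$ times. We obtain a $\nu_0$-elliptic cell of strength $s$. Its boundary function is a sum of disjointly supported translates of
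\[
\epsilon^{-1}s\,\Gamma^{-j}\ell^j\,\omega(\ell^{-j}x,\ell^{-2j}t).
\]
By \eqref{gain}, $\|\phi\|_\theta\le N(\Gamma\ell^{2\theta-1})^{-j}\le N2^{-j}$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{flat} and \ref{equiv}, the problem is equivalent to an equation for an even function $v$. The ellipticity constant of this equation depends only on $n,\nu,K$. Moreover, $|\tilde b|\le Nm$, and $\tilde f$ and $\tilde f_0/m$ are bounded in $L_p$ by the norms of the data. Proposition \ref{solve} gives a unique solution, which is even by uniqueness. This proves (i).

By \eqref{half}, the change of variables and its inverse map a small cylinder into a cylinder with the same time interval and a comparable spatial radius. Hence (ii) follows from Proposition \ref{harnack} with $\kappa=\kappa(n,K)$, after enlarging $R$.
\end{proof}

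\begin{proof}[Proof of Theorem \ref{main2}]
It suffices to treat $n=2$. In higher dimensions we let everything be independent of the additional tangential variables, and complete $A$ by an identity block.

\emph{Step 1: A discontinuous state with small boundary flux.} Let $(r,\vartheta)$ be polar coordinates in $\{y\ge0\}$. For $-1/4<t<0$, put $\tau=|t|$ and
\[
h=\frac{r^4}{r^4+\tau^4},\qquad w=\chi(r/\tau^2)\,h+\chi(r/\sqrt\tau)(1-h),\qquad U=r^2+4t+w .
\]
Then $w_r\ge0$, $w=0$ for $r\le\tau^2$, and $w=1$ for $r\ge2\sqrt\tau$. For $r\le2\tau^2$ we have $h\le16\tau^4$, and for $r\ge\sqrt\tau$ we have $1-h\le\tau^2$. In both regions, $|w_t|+|w_{rr}|\le N$. Between them $w=h$, and
\[
r|h_{rr}|\le5h_r,\qquad r|h_t|=r^2h_r/\tau\le h_r .
\]
Since $U_r=2r+w_r$, it follows that
\begin{equation}\label{radial}
r|U_{rr}|+r|e|\le NU_r,\qquad e:=U_t-\Delta U .
\end{equation}
The function $e$ is supported in $\{\tau^2\le r\le2\sqrt\tau\}$.

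For $\sigma\ge8$, take $S\in C^\infty([0,\pi])$ with $S(0)=S(\pi)=0$, $S'(0)=S'(\pi)=\sigma-1$, and $S'\ge-1/2$. With $\mathbf e_\vartheta$ the angular unit vector, define
\[
F=DU+r(\vartheta-\pi/2)\,e\,\mathbf e_\vartheta+D^\perp\big(\chi(4r/\tau^2)\,rU_rS(\vartheta)\big).
\]
Then $\dv F=\Delta U+e=U_t$, and $F=DU$ for $r<\tau^2/4$. For $r>0$, by \eqref{radial},
\[
F\cdot DU=\big(1+\chi(4r/\tau^2)S'\big)U_r^2\ge U_r^2/2,\qquad|F|\le N(\sigma)U_r .
\]
So the state is elliptic, with a constant depending only on $\sigma$. On $\{y=0\}$ we have $DU=U_xe_1$ and $F_2=-\frac\pi2|x|e$. There we also have $F_1=\sigma U_x$ when $|x|>\tau^2/2$.

Replace $(U,F)$ by $(U,F/\sigma)(z,t/\sigma)$, restricted to $-2<t<0$, so that now $\tau=|t|/\sigma$. Let
\[
g=F_2|_{y=0},\qquad O=\{(x,t):-2<t<0,\ |x|>\tau^2/2\}.
\]
The support of $g$ in $\{-2<t<0\}$ is contained in $O$. At boundary points over $O$,
\begin{equation}\label{small}
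DU=U_xe_1\ne0,\qquad|F-DU|\le\delta|U_x|,\qquad\delta=N/\sigma .
\end{equation}

\emph{Step 2: Concentrating the boundary flux.} Take a parabolic Whitney decomposition of $O$ into the bases of disjoint boxes $2P_i$, where $P_i$ has size $\ell_i$. The bases of the $4P_i$ lie in $O$, have bounded overlap, and have comparable sizes when they meet. The sizes can be taken below any prescribed positive continuous function on $O$, without affecting these constants. Indeed, one first replaces that function by a positive minorant which vanishes off $O$ and has a small parabolic Lipschitz constant.

Let $\{\zeta_i\}$ be an associated partition of unity, supported in the bases of the $3P_i$, with the usual scaled bounds. Keep only those $i$ for which $\zeta_ig\not\equiv0$. This family is locally finite in $\{-2<t<0\}$.

Let $p_i$ be the value of $U_x$ at the center of $P_i$. By \eqref{small}, we may choose the sizes so small that $\ell_i|p_i|\le1$ and that the state normalized in $P_i$ with slope $p_i$ is within $N\delta$ of $(x,e_1)$ in $C^1(\Pi_4^+)$. In these normalized variables, Lemma \ref{div} gives
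\[
\zeta_ig=s_i\omega+\alpha_t+\beta_x,\qquad|s_i|+\|(\alpha,\beta)\|_{C^1}\le N\delta,
\]
with $\alpha,\beta$ compactly supported in the base of $\Pi_4$. For each $i$, subtract from $(U,F)$ the state whose normalized form is
\[
\big(\alpha\chi_*',\ (-\beta\chi_*',\ (\alpha_t+\beta_x)\chi_*)\big).
\]
The boundary flux now vanishes outside the bases of the $P_i$, and its normalized value on the base of $2P_i$ is $s_i\omega$. Overlapping boxes have comparable sizes and slopes, so each normalized state still satisfies \eqref{close} in $\Pi_4^+$, with $N\delta$ in place of $\delta$.

In each box $2P_i$, subtract the divergence-free field $s_i\omega e_2$ from the normalized flux, apply Lemma \ref{affine}, and add the field back. The normalized state in $P_i^+$ becomes exactly $(x,e_1+s_i\omega e_2)$. All the constants $N$ in this step are absolute. We can therefore fix $\sigma=\sigma(\theta)$ so large that $N\delta\le\min\{s_0,1/4\}$. The modified state is then elliptic, with a constant depending only on $\theta$.

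\emph{Step 3: Inserting the cells.} By Proposition \ref{cell}, we can insert in each $P_i$, $i=1,2,\dots$, a $\nu_0$-elliptic cell of strength $s_i$ whose boundary function satisfies $\|\phi_i\|_\theta\le2^{-i}\varepsilon$ in the original variables. Put $\phi=\sum_i\phi_i$, so that $\|\phi\|_\theta\le\varepsilon$.

By local finiteness, $\phi$ is smooth for $-2<t<0$, and we obtain a $\nu(\theta)$-elliptic state $(u,F)$ on $\bar Q\cap\{-2<t<0\}$ with $F\cdot\mathbf n=0$ on the boundary. Write $F=ADu$ there, and set $A=I$ elsewhere. This proves (i).

The function $u$ is bounded on $\bar Q\cap C_1$, because $U$ is bounded there, $\ell_i|p_i|\le1$, and normalized cells are bounded by one. Nothing has been changed on $\{x=0\}$. Hence $\phi(0,t)=0$, and
\[
\lim_{t\uparrow0}u(0,0,t)=0,\qquad\lim_{t\uparrow0}u(0,y,t)=1+y^2\quad(y>0).
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{drift}]
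Choose $\theta\in(1/2,3/4)$ with $2-2\theta<\kappa$. Pull back the solution just constructed by the map of Lemma \ref{flat}, which fixes the origin and is smooth for $-1<t<0$. By the chain rule, we get a bounded classical solution of the conormal problem in a small half cylinder, with no limit at the origin. Its coefficients are given by the formulas in Lemma \ref{equiv}, so $|\tilde b|\le Nx_n^{2\theta-2}$ there. After a parabolic dilation by a small factor $\rho$, the drift is bounded by $N\rho^{2\theta-1}x_n^{2\theta-2}\le x_n^{-\kappa}$ in $C_1\cap\{x_n>0\}$.
\end{proof}

\end{document}
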